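# A Short Analysis of Greedy Rejection Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Greedy Rejection Coding (GRC) encodes a sample from a target distribution $Q$ using a proposal distribution $P$. Flamich, Markou and Hernández-Lobato (2023) showed that, for continuous distributions over $\mathbb R$ with unimodal $dQ/dP$, its sample-splitting variant GRCS takes at most $\beta D_{\mathrm{KL}}[Q\|P]+\mathcal O(1)$ steps on average, where $\beta=2/\log(4/3)\approx4.82$. We prove this theorem, with the same $\beta$, by a union bound. If GRCS runs for long, then either its active interval has failed to shrink, or its output must lie very close to the mode. Markov's inequality controls the first event, and the second cannot be more likely than $Q$ allows. We also give short proofs of the accompanying correctness and codelength theorems, the former without its three side assumptions. Finally, we show that the same argument gives every leading constant above $2\ln2\approx1.39$, and that no constant below $2\ln 2$ is possible.

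## 1 Introduction and motivation

In relative entropy coding (REC), a sender and a receiver share a distribution $P$ and a source of randomness. The sender transmits about $D_{\mathrm{KL}}[Q\|P]$ bits, from which the receiver produces a sample from $Q$. General-purpose algorithms attain this codelength (Harsha et al., 2007; Li and El Gamal, 2018), but the number of proposals they examine is at least exponential in the divergence.

**Fast REC in one dimension.** Flamich, Markou and Hernández-Lobato (2023), henceforth FMH, avoid this cost by discarding part of the sample space after each rejection. Their main theorem says that, for a unimodal density ratio on $\mathbb R$, cutting at the rejected sample makes the expected runtime linear in the divergence.

**Limitations of existing proofs.** Existing arguments first bound the expected negative log-mass of the final interval, and then convert this into a number of steps. The first stage requires an analysis of the acceptance probabilities. The second is delicate, because the stopping time and the intervals are dependent.

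**Our contributions.** We bound the probability of surviving $d$ steps directly. A union bound needs no independence, and neither stage appears in our runtime proof.

- We prove the runtime theorem from two elementary facts: GRC conserves the mass of $Q$, and each cut shrinks the interval by a factor of at most $3/4$ on average.
- We prove correctness for every $Q\ll P$ and every partitioning process. One tail bound replaces the twelve lemmas and five cases of FMH.
- We prove the codelength theorem with a prefix code that does not depend on $Q$.
- In a supplement that the three theorems do not need, we identify the sharp leading constant in the runtime.

## 2 Background and related work

**Notation.** Logarithms are base 2, except for $\ln$. We write $y_+=\max\{y,0\}$ and $\log_+y=(\log y)_+$. Throughout, $Q\ll P$, $r$ is a finite-valued version of $dQ/dP$, and $K=D_{\mathrm{KL}}[Q\|P]$. Since $-y\log y\le(\log e)/e<0.54$ on $[0,1]$,

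$$\mathbb E_Q[\log_+r]=K-\int_{\{r<1\}}r\log r\,dP\le K+0.54.\tag{1}$$

**REC with rejection sampling.** The greedy acceptance rule is due to Harsha et al. (2007). Flamich and Theis (2023) prove it correct on general spaces when proposals come from prescribed sets containing all the remaining target mass. GRC also permits a random choice between two sets that both carry mass. Both that paper and FMH track the part of $Q$ not yet returned, and our Lemma 1 is a form of this bookkeeping. Our codelength proof adapts the level estimate of Harsha et al., as FMH's does, so its underlying idea is not new.

**Earlier runtime analyses.** FMH combine their correctness theorem, a Riemann-sum bound on the log-mass of the final interval, and a contraction estimate. In their Appendix C, the last step bounds an expected maximum from above by a maximum of expectations, which is not valid in general. Our proof has no such step.

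Flamich (2023) proves a linear runtime bound for a related algorithm, branch-and-bound greedy Poisson rejection sampling (GPRS). The simplified treatment in Flamich (2024, Chapter 5) is the shortest earlier analysis of this kind that we know. It is built on Poisson processes and, as we recall it, keeps both stages, with a stopping-time argument for the second.

**A\* coding.** The $3/4$ contraction estimate comes from Flamich et al. (2022). The work closest to ours in technique is Markou (2022), who combines that estimate with Markov's inequality to bound the time A\* sampling takes to reach a fixed superlevel set of $r$. This leads to a runtime linear in $\log\sup r$.

We add the observation that an exact sampler is confined to a small neighbourhood of the mode with probability at most the $Q$-mass of that neighbourhood. We bound this mass by the standard change-of-measure inequality $Q(B)\le Q(r>t)+tP(B)$, familiar from information-spectrum methods (Han, 2003).

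## 3 Greedy Rejection Coding

### 3.1 Algorithm definition

**Overview.** A *partitioning process* $Z$ is a possibly random binary tree of measurable sets. Its root $Z_1$ is the sample space $\mathcal X$, and $Z_{2n},Z_{2n+1}$ partition $Z_n$. GRC walks down this tree. It maintains a node $I_d$, an active set $S_d=Z_{I_d}$, and a residual density $f_d$ that vanishes outside $S_d$.

**Algorithm specification.** Start from $I_0=1$, $S_0=\mathcal X$ and $f_0=r$. At step $d=0,1,\dots$, set

$$m_d=\int f_d\,dP,\qquad \Delta_d=\frac{m_d}{P(S_d)},\qquad g_d=(f_d-\Delta_d)_+ .$$

1. Draw $X_d\sim P(\cdot\mid S_d)$. With probability $\min\{1,f_d(X_d)/\Delta_d\}$, accept and return $(X_d,I_d)$.
2. Otherwise, let $S_d^j=Z_{2I_d+j}$ for $j\in\{0,1\}$. Choose $j$ with probability proportional to $m_d^j=\int_{S_d^j}g_d\,dP$.
3. Set $I_{d+1}=2I_d+j$, $S_{d+1}=S_d^j$ and $f_{d+1}=g_d\mathbf 1_{S_{d+1}}$.

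Appendix A checks that this is the algorithm of FMH. Let $D$ be the index of the accepting step, with $D=\infty$ if there is none, and let $X=X_D$. Thus GRC draws $D+1$ proposals.

**Levels and current targets.** Each step lowers the residual by a constant, so by induction

$$f_d=(r-L_d)_+\mathbf 1_{S_d},\qquad L_d=\Delta_0+\dots+\Delta_{d-1}.\tag{2}$$

The *current target* is the probability measure $Q_d(B)=m_d^{-1}\int_Bf_d\,dP$.

**Sample splitting.** GRCS is the variant on $\mathbb R$ that cuts $S_d$ at $X_d$. Formally, each node $Z_n$ is an interval, split at its own sample from $P(\cdot\mid Z_n)$, and that sample is the proposal when the node is visited.

We call $r$ *unimodal* if, for some $\mu\in[-\infty,\infty]$, it is non-decreasing to the left of $\mu$ and non-increasing to the right. It may be unbounded, discontinuous or monotone. By *continuous* distributions we mean those without atoms.

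### 3.2 Theoretical results

The three theorems are numbered as in FMH.

**Correctness of GRC.** FMH assume that $r$ is bounded, or that the walk follows a single branch, or that the partitions shrink regularly. None of these assumptions is needed.

**Theorem 1 (Correctness of GRC).** *For any $Q\ll P$, any partitioning process, and all $n\ge1$ and $M>0$,*

$$\mathbb P(D\ge n)\le Q(r>M)+M/n.$$

*GRC terminates almost surely, and $X\sim Q$.*

**Expected runtime and codelength of GRCS.** In the next two theorems, $Q\ll P$ are continuous distributions over $\mathbb R$, $r$ is unimodal, and $Z$ is the sample-splitting process.

**Theorem 2 (GRCS codelength).** *There is a prefix code, determined by $P$ and $Z$ alone, whose codeword $C$ for the returned index satisfies*

$$\mathbb H[X\mid Z]\le\mathbb E|C|\le K+2\log(K+1)+15.$$

**Theorem 3 (GRCS runtime).** *With $\beta=2/\log(4/3)$,*

$$\mathbb E[D]\le\beta K+43.$$

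We prove Theorem 1 in Appendix B, and Theorems 2 and 3 in Appendix C.

**Reverse channel coding.** Since the code does not depend on $Q$, Theorem 2 can be averaged over targets $Q=P_{X\mid Y}$ with $P=P_X$, provided each pair meets its hypotheses. By Jensen's inequality, the same bound then holds with the mutual information $\mathbb I[X;Y]$ in place of $K$.

**The leading constant.** FMH's appendix states the smaller constant $1/\log(4/3)\approx2.41$. The following result, proved in Appendix D, improves on that leading constant as well.

**Proposition 1 (Sharp leading constant).** *In the setting of Theorem 3, for every $\beta'>2\ln2$ we have $\mathbb E[D]\le\beta'K+\mathcal O(1)$, with an additive constant depending only on $\beta'$. No such bound holds for $\beta'<2\ln2$.*

## 4 Conclusion and Future Work

**Summary.** The linear runtime of GRCS follows from a union bound that uses very little about the acceptance rule. The argument applies to any exact sampler that proposes from $P$ restricted to an interval, cuts towards a fixed point at each rejected proposal, and returns its last proposal. Branch-and-bound GPRS is one example.

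**Limitations and further work.** We have not optimised the additive constants. Theorem 1 covers the dyadic variant GRCD, but our runtime proof does not, because a dyadic cut may leave residual mass on both sides. We do not address FMH's conjecture about the runtime of that variant.

## A Formal definition of Greedy Rejection Coding

**Agreement with FMH.** Their Definition 5 uses a ruled-out measure $T_d$ with density $t_d$. Put $f_d=r-t_d$, so that $m_d=1-T_d(\mathcal X)$. Their acceptance density is then $\alpha_{d+1}=\min\{f_d,\Delta_d\}=f_d-g_d$, and their acceptance probability is $\alpha_{d+1}/\Delta_d$. Their branching probabilities are proportional to $m_d^0$ and $m_d^1$. Their update of $T_d$ reads $r-t_{d+1}=g_d\mathbf 1_{S_{d+1}}$. These are steps 1–3 of Section 3.1.

**Conventions.** The *history* at step $d$ consists of everything drawn before that step. Given the history, $X_d$ has law $P(\cdot\mid S_d)$, and the acceptance and branching decisions use fresh randomness. The split may depend measurably on the history, on $X_d$ and on auxiliary randomness.

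Quantities indexed by $d$ are defined on $\{D\ge d\}$, and their products with $\mathbf 1_{\{D\ge d\}}$ are zero elsewhere. A part with $m_d^j=0$ is never chosen, so $m_d$ and $P(S_d)$ are positive. Sums over $j$ omit such parts.

## B Proof of correctness of GRC: Theorem 1

**Proof outline.** We first show that GRC conserves the mass of $Q$, which reduces correctness to termination. We then show that a long run is unlikely whether its level $L_n$ is high or low.

**Lemma 1 (Conservation of mass).** *For every $d$ and every measurable set $B$,*

$$\mathbb P(D<d,\ X\in B)+\mathbb E\big[\mathbf 1_{\{D\ge d\}}Q_d(B)\big]=Q(B).\tag{3}$$

*In particular,*

$$\mathbb P\big(D\ge d,\ Q_d(B)=1\big)\le Q(B).\tag{4}$$

*Proof.* Condition on a history with $D\ge d$. Step $d$ accepts a point of $B$ with probability

$$\frac1{P(S_d)}\int_B\min\{1,f_d/\Delta_d\}\,dP=\frac1{m_d}\int_B(f_d-g_d)\,dP.$$

Hence it rejects with probability $\rho_d=m_d^{-1}\int g_d\,dP$. Given a rejection and the split, part $j$ is chosen with probability $m_d^j/(\rho_dm_d)$, and then $m_{d+1}=m_d^j$. Whatever the split, the conditional mean of $Q_{d+1}(B)$ is therefore

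$$\sum_j\frac{m_d^j}{\rho_dm_d}\cdot\frac1{m_d^j}\int_{B\cap S_d^j}g_d\,dP=\frac1{\rho_dm_d}\int_Bg_d\,dP.$$

Multiplying by $\rho_d$ and adding the probability of accepting a point of $B$ gives $Q_d(B)$. So the left side of (3) does not depend on $d$, and at $d=0$ it equals $Q(B)$. ∎

**Proof of Theorem 1.** Given a rejection and the split, the conditional mean of $1/\Delta_{d+1}$ is

$$\sum_j\frac{m_d^j}{\rho_dm_d}\cdot\frac{P(S_d^j)}{m_d^j}\le\frac1{\rho_d\Delta_d}.$$

Multiplying by $\rho_d$ and using $\Delta_0=1$, we obtain $\mathbb E[\mathbf 1_{\{D\ge d\}}/\Delta_d]\le1$ for all $d$ by induction. Now split the event $\{D\ge n\}$ in two.

- If $L_n>M$, then $Q_n(r>M)=1$ by (2). By (4), this has probability at most $Q(r>M)$.
- If $L_n\le M$, then $\sum_{d<n}\mathbf 1_{\{D\ge d\}}/\Delta_d\ge n^2/M$ by Cauchy–Schwarz. The sum has mean at most $n$, so by Markov's inequality this has probability at most $M/n$.

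This proves the tail bound. Letting $n\to\infty$ and then $M\to\infty$ shows that $D<\infty$ almost surely. The second term in (3) is at most $\mathbb P(D\ge d)$, so letting $d\to\infty$ gives $\mathbb P(X\in B)=Q(B)$. ∎

## C Optimality of GRCS

We begin with the shape of the active sets. The runtime bound uses only this and (4). The codelength bound comes last because it uses the runtime.

**Lemma 2 (Contraction towards the mode).** *Almost surely, after each rejection GRCS keeps the side of $X_d$ that faces $\mu$, and $m_{d+1}=\rho_dm_d$. Thus $S_d$ is an interval whose closure in $[-\infty,\infty]$ contains $\mu$. Moreover,*

$$\mathbb E\big[\mathbf 1_{\{D\ge d\}}P(S_d)\big]\le(3/4)^d.\tag{5}$$

*Proof.* Almost surely $X_d\ne\mu$. A rejection implies $f_d(X_d)<\Delta_d$, and hence $r(X_d)<L_{d+1}$ by (2). By unimodality, $g_d=(r-L_{d+1})_+\mathbf 1_{S_d}$ vanishes on the side of $X_d$ away from $\mu$. The other side therefore carries the entire residual mass $\rho_dm_d$, and it is chosen.

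Let $V_d$ be the fraction of $P(S_d)$ lying to the left of $X_d$. Whether or not $X_d$ is accepted,

$$\mathbf 1_{\{D\ge d+1\}}P(S_{d+1})\le\mathbf 1_{\{D\ge d\}}P(S_d)\max\{V_d,1-V_d\}.$$

Since $P$ has no atoms, $V_d$ is uniform on $[0,1]$ given the history. The maximum has mean $3/4$, and (5) follows by induction. ∎

**Proof of Theorem 3.** Let $F$ be the CDF of $P$. For $\theta>0$, put $B_\theta=\{x:|F(x)-F(\mu)|\le\theta\}$, so that $P(B_\theta)\le2\theta$. If $P(S_d)\le\theta$, then $S_d\subseteq B_\theta$ by Lemma 2, and hence $Q_d(B_\theta)=1$. By (4), for every $t>0$,

$$\begin{aligned}\mathbb P(D\ge d)&\le Q(B_\theta)+\mathbb P\big(D\ge d,\ P(S_d)>\theta\big)\\&\le Q(r>t)+2t\theta+\mathbb P\big(D\ge d,\ P(S_d)>\theta\big).\end{aligned}\tag{6}$$

By (5) and Markov's inequality, the last term is at most $(3/4)^d/\theta$. Taking $t=(4/3)^{d/2}=2^{d/\beta}$ and $\theta=(3/4)^{3d/4}$ gives

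$$\mathbb P(D\ge d)\le Q(\beta\log r>d)+3\,(3/4)^{d/4}.$$

Summing over $d\ge1$ and using (1),

$$\mathbb E[D]\le\beta\,\mathbb E_Q[\log_+r]+\frac3{(4/3)^{1/4}-1}\le\beta K+43.\qquad∎$$

**Proof of Theorem 2.** We use two standard facts (Cover and Thomas, 2006, Chapter 5). Positive weights $w_n$ on a countable set with sum at most $1$ admit a prefix code with lengths $\lceil-\log w_n\rceil$. The expected length of a prefix code is at least the entropy of the encoded variable.

Given $Z$, assign to node $n$ at depth $d$ the weight

$$w_n=\frac{P(Z_{\lfloor n/2\rfloor})}{2(d+1)(d+2)},$$

with the conventions $Z_0=S_{-1}=\mathbb R$. The sets at each depth partition $\mathbb R$ up to null endpoints, and each has two children. So the weights sum to at most $\sum_{d\ge0}1/((d+1)(d+2))=1$. Nodes of weight zero are almost surely never visited.

Let $C$ be the codeword of $I_D$. The decoder recovers $X$ as the point at which $Z$ splits that node. Hence $\mathbb H[X\mid Z]\le\mathbb E|C|$, and

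$$|C|\le\log\frac1{P(S_{D-1})}+2\log(D+2)+2.\tag{7}$$

The accepted point has $f_D(X)>0$. If $D\ge1$, then (2) gives $r(X)>L_D\ge\Delta_{D-1}\ge m_D/P(S_{D-1})$. Therefore

$$\log\frac1{P(S_{D-1})}\le\log_+r(X)+\log\frac1{m_D},\tag{8}$$

and this also holds when $D=0$.

By Lemma 2, $m_D=\prod_{d<D}\rho_d$, where $\rho_d$ is the probability of rejection given the history. Since $\rho\log(1/\rho)\le(1-\rho)\log e$,

$$\mathbb E\Big[\log\frac1{m_D}\Big]=\sum_{d\ge0}\mathbb E\Big[\mathbf 1_{\{D\ge d\}}\,\rho_d\log\frac1{\rho_d}\Big]\le\log e\sum_{d\ge0}\mathbb P(D=d)=\log e.$$

Take expectations in (7) and (8). Using $X\sim Q$, (1), Jensen's inequality and Theorem 3,

$$\mathbb E|C|\le K+0.54+\log e+2\log(\beta K+45)+2\le K+2\log(K+1)+15.\qquad∎$$

## D The sharp leading constant: Proposition 1

**Upper bound.** We keep (6) and estimate its last term more carefully. Work in the coordinate $F(x)$, in which $P$ is uniform. Continue proposing and cutting towards the mode after acceptance, so that $S_d$ is defined for every $d$.

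Let $a_d$ and $b_d$ be the lengths of $S_d$ to the left and right of the mode. Step $d$ multiplies one of them by a factor $W_d$, which is uniform on $[0,1]$ given the past and the side. Thus the $W_d$ are independent uniforms.

Fix $\theta,\eta\in(0,1)$ and suppose that $b_d>\theta$. There are two cases.

- If $a_d\ge\eta a_0$, then $W_0\cdots W_{d-1}>\eta\theta$. Indeed, this product equals $a_db_d/(a_0b_0)$ if $a_0>0$, and $b_d/b_0$ if $a_0=0$.
- If $a_d<\eta a_0$, consider the interval extending $\eta a_0$ to the left of the mode and $\theta$ to the right. The first proposal to hit it must have landed on the left. The interval stays inside the active set until it is hit, so that proposal is uniform on it. This case has probability at most $\eta/\theta$.

The event $a_d>\theta$ is symmetric. Since $\mathbb E[W_d^s]=1/(1+s)$ for $s>0$, Markov's inequality gives

$$\mathbb P\big(P(S_d)>2\theta\big)\le2\eta/\theta+2(\eta\theta)^{-s}(1+s)^{-d}.\tag{9}$$

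Because $1/\beta'<\frac12\log e$, we can choose $1/\beta'<c<c'$ with $c+c'<\log e$. We can then choose $s>0$ with $\log(1+s)>s(c+c')$.

Put $\theta=2^{-cd}$, $\eta=2^{-c'd}$ and $t=2^{d/\beta'}$. Then $t\theta$ and both terms in (9) decay geometrically in $d$. Apply (6) with $2\theta$ in place of $\theta$ and sum over $d\ge1$. By (1), $\mathbb E[D]\le\beta'K+\mathcal O(1)$.

**Lower bound.** We use the classical record computation for random binary search trees (see Devroye, 1988). Let $P$ be uniform on $[0,1]$ and let $Q$ be uniform on the central interval $J$ of length $\varepsilon$, so that $K=\log(1/\varepsilon)$. Proposals outside $J$ are always rejected. Hence $D$ is at least the number $N$ of proposals made before one lands in $J$.

Generate the proposals by scanning independent uniform points and keeping those that lie in the active set. A point at distance $x>0$ from $J$ counts towards $N$ exactly when no earlier point fell in $J$ or between it and $J$. That region has length $x+\varepsilon$, so

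$$\mathbb E[D]\ge\mathbb E[N]=2\int_0^{(1-\varepsilon)/2}\sum_{i\ge0}(1-x-\varepsilon)^i\,dx=2\ln\frac{1+\varepsilon}{2\varepsilon}\ge(2\ln2)(K-1).$$

Letting $\varepsilon\to0$ rules out every $\beta'<2\ln2$. ∎
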